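\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\D}{\mathfrak D}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\V}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\z}{\mathsf z}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
\Large{\textbf{On the ideals of deformed double current algebras for simple Lie algebras}}
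\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

Abstract: Let $\g$ be a complex simple Lie algebra of rank at least three. We show that the center of its deformed double current algebra is generated by the Guay--Yang element $Z$, and that the quotient by $Z-c$ is simple if and only if $c$ lies outside an explicit infinite cyclic group. When this quotient is not simple, all its proper quotients have finite Gelfand--Kirillov dimension.

\tableofcontents

\section{Introduction}

The deformed double current algebra $\D$ of a simple Lie algebra $\g$ quantizes the universal central extension of $\g[u,v]$. Guay obtained it by degenerating the affine Yangian (see \cite{G} for type $A$). Guay and Yang \cite{GY} presented it in terms of two current algebras and found in it a central element $Z$. The elliptic Casimir connection takes its values in $\D$ \cite{TLY}. In type $A$, the algebra is Schur--Weyl dual to rational Cherednik algebras \cite{G} and appears in the theory of M2-branes \cite{Co}.

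As for Cherednik algebras, a basic problem is to find the singular parameters, which here are the numbers $c$ for which $\D_c=\D/(Z-c)$ is not simple. In type $A$, proper quotients arise when the central element is specialized to a number of particles \cite{Co,EKR}, and ideals at generic parameters are considered in \cite{GRZ}. For the $\mathfrak{gl}_1$ analogue, Gaiotto and Oh \cite{GO} found three families of such quotients and predicted mixed ones. For general $\g$, little is known about representations (see the introduction of \cite{GNW}). To our knowledge, the singular set has not been determined for any simple $\g$.

We determine it for every $\g$ of rank at least three, which is the range covered by \cite{GY}. In the normalization of Section \ref{s:def}, it equals $\ell\Z$ with $\ell\in\{2,1,\frac12,\frac14\}$ depending on the type (Theorem \ref{thm:main}). For $E_8$, for instance, the singular values are the integer multiples of $\frac1{30}$ of the value of $Z$ in the one-instanton representation. We also compute the center of $\D$ and show that all proper quotients of $\D_c$ have polynomial growth (Theorem \ref{thm:growth}). Growth statements of this kind were proved for the Virasoro and affine Lie algebras in \cite{IS,BS}. We do not list the individual ideals at a singular value, and we do not treat the two-parameter algebra of type $A$.

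In Section \ref{s:def} we embed $\D_c$ into an affine Yangian, as is done for type $A$ in \cite{GRZ}. The Poincar\'e--Birkhoff--Witt and torsion-freeness statements that we need have known counterparts for simply laced affine Yangians \cite{GRW,YZ}. We prove them here in order to cover all types. In Section \ref{s:cartan} we show that, modulo a nonzero ideal, the Cartan currents become rational functions of bounded degree. Section \ref{s:growth} deduces the growth theorem. Section \ref{s:int} shows that the zeros and poles of these functions satisfy constraints which force $c\in\ell\Z$. Section \ref{s:exist} constructs a proper quotient for each $c\in\ell\Z$, with some computations left to the appendix.

\section{The deformed double current algebra and the affine Yangian}\label{s:def}

Let $\g$ be a complex simple Lie algebra of rank at least $3$, with Cartan subalgebra $\h$, positive roots $\Delta^+$ and highest root $\theta$. Normalize the invariant form by $(\theta,\theta)=2$, and let $\{X_a\},\{X^a\}$ be dual bases of $\g$. Choose root vectors with $(x_\alpha^+,x_\alpha^-)=1$ and put $h_\alpha=[x^+_\alpha,x^-_\alpha]$. We write $S(a,b)=ab+ba$.

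\begin{definition}
The algebra $\D$ is generated by a central element $Z$ and by elements $x,K(x),Q(x),P(x)$, linear in $x\in\g$, with the following relations. The map $x\mapsto x$, together with $xu\mapsto K(x)$ (resp. $xv\mapsto Q(x)$), extends to a homomorphism from $U(\g[u])$ (resp. $U(\g[v])$). Moreover $[x,P(y)]=P([x,y])$ and
\begin{equation}\label{R}
[K(x),Q(y)]=P([x,y])+(x,y)Z+\frac\lambda4\sum_aS([x,X_a],[X^a,y]).
\end{equation}
\end{definition}

By \cite[\S\S3--4]{GY}, this is the algebra of \cite[Definition 2.2]{GY}, and $Z$ is the element denoted $B(\beta)$ there. Put $\OO=\C[u,v]$ and $\{f,g\}=f_ug_v-f_vg_u$. By \cite[Proposition 2.1, Theorem 2.1]{GY} and \cite{G}, the relations with $\lambda=0$ present the Lie algebra
\[
L=(\g\oplus\C\z)\otimes\OO,\qquad [xf,yg]=[x,y]fg+(x,y)\,\z\{f,g\},\qquad \z\OO\text{ central}.
\]
All nonzero $\lambda$ give isomorphic algebras, by rescaling $Q,P,Z$. \emph{From now on $\lambda=2$.} Put $\D_c=\D/(Z-c)$ for $c\in\C$. Ideals are two-sided.

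\begin{theorem}\label{thm:main}
The algebra $\D_c$ is simple if and only if $c\notin\ell\Z$, where
\[
\ell=\begin{cases}
2&\text{in types $D_n$ ($n$ even), $E_6$, $E_7$, $E_8$},\\
1&\text{in types $A_n$ ($n$ odd), $D_n$ ($n$ odd)},\\
1/2&\text{in types $A_n$ ($n$ even), $B_n$, $C_n$ ($n$ even), $F_4$},\\
1/4&\text{in type $C_n$ ($n$ odd)}.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:growth}
\textup{(i)} For every $c$, the algebra $\D_c$ is a domain with center $\C$ and infinite Gelfand--Kirillov dimension. Its quotient by any nonzero ideal has finite Gelfand--Kirillov dimension.

\textup{(ii)} The center of $\D$ is $\C[Z]$, and every nonzero ideal of $\D$ contains a nonzero polynomial in $Z$.
\end{theorem}

Let $\alpha_i$, $i\in I$, be the simple affine roots, with $\alpha_0=\delta-\theta$ and $\delta=\sum a_i\alpha_i$. Put $b_{ij}=(\alpha_i,\alpha_j)$, so that $\sum_ia_ib_{ij}=0$. The number $\kappa=\frac13\sum_{i,j}a_ia_jb_{ij}^3$ takes the following values:
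\[
\begin{array}{c|ccccccc}
\g&\mathfrak{sl}_n&\mathfrak{so}_n&\mathfrak{sp}_{2n}&F_4&E_6&E_7&E_8\\\hline
\kappa&2n&4(n-4)&n+2&30&48&96&240
\end{array}
\]

We grade $\D$ and $L$ by the affine root lattice, giving $u$ and $v$ the weights $\delta$ and $-\delta$. The Chevalley anti-involution $x\mapsto x^t$ extends to an anti-involution $\omega$ of $\D$ with $K(x)\leftrightarrow Q(x^t)$, $P(x)\mapsto P(x^t)$ and $Z\mapsto Z$. There is a derivation $\partial_v$ of $\D$ which kills $\g,K,Z$ and sends $Q(x)\mapsto x$, $P(x)\mapsto K(x)$. Put $\partial_u=\omega\partial_v\omega$.

\subsection{The affine Yangian}

The affine Yangian $Y$, with $\hbar=2$, has generators $x^\pm_{i,r},h_{i,r}$ for $i\in I$, $r\ge0$. Put $h_i(z)=1+2\sum_rh_{i,r}z^{-r-1}$, and let $\Res$ denote the coefficient of $z^{-1}$. Define $x_i^\pm[f]$ for $f\in\C[w]$ by linearity from $x_i^\pm[w^r]=x^\pm_{i,r}$. We use the same notation for products, with one variable attached to each factor. The relations say that the $h_{i,r}$ commute, that the symmetrized Serre relations hold, and that
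\begin{gather}
h_i(z)\,x_j^\pm[f]\,h_i(z)^{-1}=x_j^\pm\Big[\Big(\frac{z-w+b_{ij}}{z-w-b_{ij}}\Big)^{\pm1}f\Big],\qquad
[x_i^+[f],x_j^-[g]]=\frac{\delta_{ij}}2\Res(fgh_i),\label{Y1}\\
x_i^\pm(w)x_j^\pm(w')[(w-w'\mp b_{ij})f]=x_j^\pm(w')x_i^\pm(w)[(w-w'\pm b_{ij})f].\label{Y2}
\end{gather}
Put $\tilde h_i=h_{i,1}-h_{i,0}^2$. By \cite[Theorem 2.13]{GNW}, $Y$ is presented by the generators with $r\le1$ and the following \emph{minimal relations}:
\begin{gather*}
[h_{i,r},h_{j,r'}]=0,\qquad [h_{i,0},x^\pm_{j,r}]=\pm b_{ij}x^\pm_{j,r},\qquad [\tilde h_i,x^\pm_{j,0}]=\pm b_{ij}x^\pm_{j,1},\\
[x^+_{i,r},x^-_{j,r'}]=\delta_{ij}h_{i,r+r'}\quad(r+r'\le1),
\end{gather*}
together with \eqref{Y2} for $f=1$ and the Serre relations among the $x^\pm_{i,0}$.

Write $\log h_i(z)=-\sum_{k\ge1}m_{i,k}z^{-k}/k$ and $m_k=\sum_ia_im_{i,k}$. Then $m_{i,1}=-2h_{i,0}$, $m_{i,2}=-4\tilde h_i$, and
\begin{equation}\label{mx}
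[m_{i,k},x_j^\pm[f]]=\pm x_j^\pm\big[\big((w-b_{ij})^k-(w+b_{ij})^k\big)f\big].
\end{equation}
In particular $m_1$ and $m_2$ are central. Let $Y^0$ be the subalgebra generated by the $h_{i,r}$. Put $Y_c=Y/(m_1,m_2+4c)$, and let $\Gamma$ be the image of $Y^0$ in $Y_c$. The generators with $r=0$ give a homomorphism $U(\g[u^{\pm1}])\to Y_c$ with $x_\theta^\mp u^{\pm1}\mapsto x^\pm_{0,0}$.

\begin{lemma}\label{lem:Gamma}
\textup{(i)} $\Gamma$ is the polynomial algebra on the $h_{i,r}$ with $(i,r)\ne(0,0),(0,1)$. There is a projection $\pi:Y_c\to\Gamma$ with kernel $\sum x^-_{i,r}Y_c+\sum Y_cx^+_{i,r}$.

\textup{(ii)} $\Gamma$ has free generators $p_{j,k}$, for $j\in I$ and $k\ge0$, with $[p_{j,k},x_i^\pm[f]]=\pm\delta_{ij}x_i^\pm[w^kf]$.
\end{lemma}

\begin{proof}
(i) Impose only \eqref{Y1} and the commutativity of the $h_{i,r}$. The resulting algebra is $T^-\otimes\C[h_{i,r}]\otimes T^+$, where $T^\pm$ is free on the $x^\pm_{i,r}$. Any two nodes $i,j$ form a diagram of finite type, whose Yangian $Y_{ij}$ has a triangular decomposition \cite{Le}. Let $R^\pm\subset T^\pm$ be the ideal generated by all noncommutative polynomials in $x^\pm_{i,r},x^\pm_{j,r}$ that vanish in $Y_{ij}$, for all $i,j$. The decomposition of $Y_{ij}$ gives $[x^\mp_{k,r},R^\pm]\subset R^\pm\C[h_{i,r}]$. Hence $Y=T^-/R^-\otimes\C[h_{i,r}]\otimes T^+/R^+$, and (i) follows.

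(ii) The elements $m_{i,k+1}$ ($i\neq0$) and $m_{k+3}$, for $k\ge0$, freely generate $\Gamma$. By \eqref{mx}, each acts through an $I$-tuple of polynomials of degree at most $k$. The coefficients of $w^k$ are nonzero multiples of $(b_{ij})_j$ and of $(\sum_ia_ib_{ij}^3)_j$, respectively. These vectors form a basis of $\C^I$, because $\kappa\ne0$. So the span of the generators maps isomorphically onto $\C[w]^I$.
\end{proof}

\subsection{Homomorphisms into the affine Yangian}

For $h\in\h$, define in $\D$
\[
\tilde h=P(h)-\tfrac12\sum_{\alpha\in\Delta^+}\alpha(h)S(x^+_\alpha,x^-_\alpha).
\]
Let $\tilde h_i\in\D$ be this element for $h=h_{\alpha_i}$, $i\ne0$, and put $\tilde h_0=Z-\sum_{i\ne0}a_i\tilde h_i$. Start from $x^\pm_{i,0}=x^\pm_{\alpha_i}$ ($i\neq 0$), $x^+_{0,0}=K(x^-_\theta)$ and $x^-_{0,1}=Q(x^+_\theta)$, and set
\[
x^\pm_{i,r+1}=\pm b_{ii}^{-1}[\tilde h_i,x^\pm_{i,r}],\qquad h_{i,r}=[x^+_{i,0},x^-_{i,r}].
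\]
This defines in $\D$ a namesake of every generator of $Y$ except $x^-_{0,0}$ and $h_{0,0}$.

By Drinfeld's isomorphism \cite{Dr}, there is a $\g$-equivariant map $J:\g\to Y$ with $J(h_{\alpha_i})=\tilde h_i+\frac12\sum_{\alpha\in\Delta^+}(\alpha,\alpha_i)S(x^+_\alpha,x^-_\alpha)$ for $i\ne0$. Put $\mathsf k=-m_1/2$. For $b\in\C$, let $Y_{(b)}\subset Y$ be generated by $Y^0$, all $x_i^+[f]$ and all $x_i^-[(w-b)^{\delta_{i0}}f]$.

\begin{proposition}\label{prop:phi}
There is a homomorphism $\phi_b:\D\to Y$, equal to the identity on $\g$, with
\[
K(x_\theta^-)\mapsto x^+_{0,0},\quad Q(x^+_\theta)\mapsto x^-_0[w-b],\quad P(x)\mapsto J(x)+(2\mathsf k-b)x,\quad Z\mapsto-\tfrac14m_2+\mathsf k^2-b\mathsf k .
\]
It sends the $h_{i,r}$ into $Y^0$, and its image generates $Y_{(b)}$ together with $\mathsf k$.
\end{proposition}

\begin{proof}
The Serre-type presentation of the current algebra \cite[Lemma 2.2]{GY} gives homomorphisms from $U(\g[u])$ and $U(\g[v])$. Both sides of \eqref{R} are equivariant, and $x^-_\theta\otimes x^+_\theta$ generates $\g\otimes\g$. So it suffices to check \eqref{R} on this vector. We have
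\[
\sum_aS([x^-_\theta,X_a],[X^a,x^+_\theta])=\sum_{\alpha\in\Delta^+}(\alpha,\theta)S(x^+_\alpha,x^-_\alpha)+2h_\theta^2,
\]
since both symmetric tensors represent the operator $S(\ad x_\theta^-,\ad x_\theta^+)$. On the other side, $[x^+_{0,0},x^-_0[w-b]]=\tilde h_0+h_{0,0}^2-bh_{0,0}$, where $h_{0,0}=\mathsf k-h_\theta$ and $\tilde h_0=-\frac14m_2-\sum_{i\ne0}a_i\tilde h_i$. Substitution gives \eqref{R}. The last claims follow by induction on $r$, because $\phi_b(\tilde h_i)-\tilde h_i-(2\mathsf k-b)h_{i,0}$ is a polynomial in $\mathsf k$.
\end{proof}

Thus $\phi_0$ induces $\phi:\D_c\to Y_c$, which sends each element defined above to its namesake. We also write $\pi$ for $\pi\phi$.

\begin{lemma}\label{lem:der}
There is a derivation $\partial$ of $Y_c$ with $\partial\phi=\phi\partial_v$.
\end{lemma}

\begin{proof}
We work in $Y_c$. Let $\partial$ kill the generators with $r=0$. Let it send each generator with $r=1$ to $u$ times the corresponding generator of $\g[u^{\pm1}]$. This kills $m_1$ and $m_2$, and it respects every minimal relation, with the possible exception of $[\tilde h_i,\tilde h_j]=0$. For that relation we need $[K(h),\tilde h']$ to be symmetric in $h,h'\in\h$. Consider the equivariant map
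\[
\Phi(x,y)=[K(x),P(y)]-\tfrac12\sum_aS(K([x,X_a]),[X^a,y]).
\]
The difference $[K(h),\tilde h']-\Phi(h,h')$ is a sum of terms $\alpha(h)\alpha(h')y_\alpha$ with $y_\alpha$ independent of $h,h'$. So it suffices to show that $\Phi$ is symmetric on $\h$.

If $\theta(h)=0$, then $[x^+_{0,0},\tilde h]=0$, which says that $\Phi(x_\theta^-,h)=0$. Applying $\ad x_\theta^+$ and then the Weyl group, we get $\Phi(h_\beta,h)=0$ whenever $\beta$ is a long root and $\beta(h)=0$. Each scalar component of $\Phi$ on $\h$ is therefore a form $(Bh,h')$ for which every long root is an eigenvector of $B$. Two nonorthogonal long roots have the same eigenvalue, since their span contains a third eigenline. So the eigenspaces of $B$ are orthogonal and span $\h$, and $B$ is symmetric.
\end{proof}

\subsection{The map $\phi$ is injective}

Give $x,K(x),Q(x),P(x),Z$ the degrees $0,1,1,2,2$. An iterated commutator of generators of total degree $d$ is given \emph{order} $d+1$. Let $F_n$ be the span of the products of total order at most $n$. Then $[F_m,F_n]\subset F_{m+n-1}$. The last term of \eqref{R} lies in $F_2$, while the others have order $3$. Put $\bar L=L/\C\z$. For each ideal $\I\subset\D_c$, we obtain a surjection of graded Poisson algebras
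\[
\Sym\bar L\longrightarrow\gr(\D_c/\I),
\]
whose kernel we denote by $\J(\I)$. The graded pieces of $\Sym\bar L$ are finite-dimensional.

Put $s=uv$. The symbols of $x^+_{0,r}$ and $x^-_{0,r+1}$ are $x_\theta^-us^r$ and $x^+_\theta vs^r$. The symbol of $h_{i,r}$ is $h_{\alpha_i}s^r$ for $i\ne0$, and $-h_\theta s^r+r\z s^{r-1}$ for $i=0$. So the symbols of the generators in Lemma \ref{lem:Gamma}(i) form a basis of the weight zero part $\bar L^0$. Write $\bar L=\bar L^-\oplus\bar L^0\oplus\bar L^+$ according to the sign of the height. The Hamiltonian vector fields $\{f,\cdot\}$, $f\in\OO$, act on $\bar L$ by derivations.

\begin{lemma}\label{lem:ham}
If $\I$ and $\omega(\I)$ contain $\ker\phi$, then $\J(\I)$ is stable under $\ad L$ and under all Hamiltonian vector fields.
\end{lemma}

\begin{proof}
Stability under $\ad L$ is clear. The derivation $\partial$ has weight $\delta$, so $\partial=[\ad p_{0,0},\partial]=-\ad(\partial p_{0,0})$. Since $\partial p_{0,0}\in\phi(\D_c)$, the derivation $\partial_v$ preserves every ideal containing $\ker\phi$. Hence $\I$ is stable under $\partial_u$ and $\partial_v$, and so is $\J(\I)$.

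Next, $\ad p_{0,k}$ acts on $\D_c/\I$. It kills $\g$ and $P(\g)$, and sends $K(x^-_\theta)\mapsto x^+_{0,k}$ and $Q(x^+_\theta)\mapsto-x^-_{0,k+1}$. It therefore raises the filtration by $2k$ and induces $s^k(u\partial_u-v\partial_v)$, which is a multiple of $\{s^{k+1},\cdot\}$. Finally, the derivatives of the powers of $s$ span $\OO$.
\end{proof}

\begin{proposition}\label{prop:pbw}
We have $\gr\D_c=\Sym\bar L$, and $\ker\pi$ contains no nonzero ideal of $\D_c$. In particular $\phi$ is injective.
\end{proposition}

\begin{proof}
Lift a homogeneous basis of $\bar L$ to $\D_c$, using the $h_{i,r}$ for $\bar L^0$. Order it with $\bar L^-$ first and $\bar L^+$ last. The ordered monomials of order at most $n$ span $F_n$. The map $\pi$ kills those that involve $\bar L^\pm$ and sends the others to a basis of $\Gamma$. Hence $\ker\pi=\D_{c,<0}\D_c+\D_c\D_{c,>0}$, where the subscripts refer to heights. This space is stable under $\omega$.

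Let $\I$ be the largest ideal inside $\ker\pi$, and put $\J=\J(\I)$. Lemma \ref{lem:ham} applies to $\I$. By the previous paragraph, $\J$ lies in the ideal $\mathfrak m$ generated by $\bar L^\pm$. It suffices to prove that $\J=0$.

Otherwise, let $n\ge1$ be maximal with $\J\subset\mathfrak m^n$. Take $G\in\J$ with a nonzero component $G_n$ of degree $n$ in the variables from $\bar L^\pm$. Let $\xi$ be an element of $\ad L$ or a Hamiltonian field, of weight $-\beta\ne0$. The component of degree $n-1$ of $\xi G$ vanishes, so
\begin{equation}\label{tangent}
\sum_y\xi(y)\,\frac{\partial G_n}{\partial y}=0 .
\end{equation}
Here $y$ runs over the basis vectors of weight $\beta$, and $\xi(y)\in\bar L^0$.

Suppose that $\beta=\alpha+m\delta$ with $m\ge0$; the case $m<0$ is symmetric. Put $t_j=m(m+j)\z s^{m+j-1}$. If $\alpha\ne0$, then
\[
[x_{-\alpha}v^ms^l,\,x_\alpha u^ms^k]=-h_\alpha s^{m+k+l}-t_{k+l}.
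\]
If $\alpha=0$, then $[h'v^ms^l,hu^ms^k]=-(h,h')t_{k+l}$ and $[h'v^ms^l,\z u^ms^k]=0$, while $\{v^ms^l,\cdot\}$ sends $\z u^ms^k$ to $-t_{k+l}$. Take $l\ge1$. The matrix of the system \eqref{tangent} is then block triangular, and its diagonal blocks are Hankel matrices with algebraically independent entries. So all $\partial G_n/\partial y$ vanish, a contradiction.
\end{proof}

We now regard $\D_c$ as a subalgebra of $Y_c$ containing $\Gamma$. Lemma \ref{lem:ham} applies to all its ideals.

\section{Ideals and the Cartan currents}\label{s:cartan}

Put $e_i^+[f]=x_i^+[f]$, $e_i^-[f]=2x_i^-[w^{\delta_{i0}}f]$ and $\psi_i(z)=z^{\delta_{i0}}h_i(z)$. These elements generate $\D_c$. They satisfy \eqref{Y2} and
\begin{equation}\label{ee}
[e_i^+[f],e_j^-[g]]=\delta_{ij}\Res(fg\psi_i).
\end{equation}
Let $\psi_{i,r}$ be the coefficient of $z^{-r-1}$ in $\psi_i$. The $\psi_{i,r}$ with $r\ge2$ are algebraically independent over the algebra generated by those with $r<2$.

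A \emph{point} is a homomorphism $\chi$ from $\Gamma$ to an algebraically closed field $\F\supset\C$. We add points using the coordinates $p_{j,k}$. Let $\delta_{i,w}$ be the point $p_{j,k}\mapsto\delta_{ij}w^k$, and let $\tau_{i,w}$ be the automorphism $\gamma\mapsto\gamma(\cdot+\delta_{i,w})$ of $\Gamma[w]$. Then
\begin{equation}\label{tau}
\tau_{j,w}\psi_i(z)=\psi_i(z)\,\frac{z-w+b_{ij}}{z-w-b_{ij}}.
\end{equation}
We say that $\psi_i$ has \emph{rank at most $d$} at $\chi$ if it is rational there, with a denominator of degree at most $d$. This is a closed condition, given by minors of the Hankel matrix $(\psi_{i,r+r'})$.

\begin{theorem}\label{thm:bounded}
Let $\I$ be a nonzero ideal of $\D_c$. Then $\mathfrak a=\I\cap\Gamma$ is nonzero. Moreover, there is $d$ such that all $\psi_i$ have rank at most $d$ at all points of $\V=\Spec\Gamma/\mathfrak a$.
\end{theorem}

The next three subsections contain the proof. A \emph{word} is a formal product $\e=e^{\epsilon_1}_{i_1}(w_1)\cdots e^{\epsilon_n}_{i_n}(w_n)$. It defines $\e[f]\in\D_c$ for $f\in\Gamma[w_1,\dots,w_n]$, with the coefficients from $\Gamma$ placed on the right. We have $\gamma\,\e[f]=\e[(\tau_\e\gamma)f]$, where $\tau_\e=\prod_a\tau_{i_a,w_a}^{\epsilon_a}$. By \eqref{Y2} and \eqref{ee}, two adjacent letters with variables $w,w'$ can be exchanged, provided $f$ is divisible by a suitable linear polynomial in $w-w'$.

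\subsection{Torsion-freeness}

For $\nu\in\mathbb N^I$, let $\D_\nu^\pm$ be the span of the $\e[f]$, where $f$ has complex coefficients and $\e$ consists of $\nu_i$ letters $e_i^\pm$ for each $i$. Let $\Lambda_\nu$ be the ring of polynomials that are symmetric in the variables of each color $i$. It acts on $\D^\pm_\nu$ by multiplying $f$. This action is well defined because the power sums act as $\pm\ad p_{i,k}$.

\begin{lemma}\label{lem:tf}
The $\Lambda_\nu$-module $\D_\nu^\pm$ is finitely generated, torsion-free, and of rank at most one.
\end{lemma}

\begin{proof}
Using $\omega$, we need only treat $\D^-_\nu$. Finite generation is clear. Over the fraction field, all letters can be reordered, so we may use a single word $\e$ in which equal letters are adjacent. Let $\Pi=\prod(w_a-w_b+b_{i_ai_a})$, taken over $a<b$ with $i_a=i_b$. By \eqref{Y2}, the map $f\mapsto\e[\Pi f]$ is antisymmetric in the variables of each color. So the rank is at most one.

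Let $y\in\D^-_\nu$, and let $\e=e^+_{i_n}(z_n)\cdots e^+_{i_1}(z_1)$ have the same colors. Move the letters of $\e$ through $y$ one at a time, using \eqref{ee} and \eqref{tau}. This gives
\[
\pi(\e[g]\,y)=\Res_{z_n}\cdots\Res_{z_1}\ g\,R\,\prod_a\psi_{i_a}(z_a)\qquad(g\in\C[z_1,\dots,z_n]).
\]
Here $R$ is a rational function with complex coefficients, independent of $g$ and expanded in $|z_1|\gg\dots\gg|z_n|$. For $G\in\Lambda_\nu$, the same formula holds for $Gy$ with $GR$ in place of $R$.

Suppose that $Gy=0$ with $G\neq0$. We claim that $GR=0$. Otherwise, choose a monomial $g$ such that the lexicographically largest monomial of $gGR$ is $\prod z_a^{r_a}$ with $2\le r_1<\dots<r_n$. Every other permutation of $(r_a)$ is lexicographically larger. Hence $\prod\psi_{i_a,r_a}$ occurs in the residue with nonzero coefficient, a contradiction. Thus $R=0$, and $\pi(\e[g]y)=0$ for every torsion element $y$.

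The product of a torsion element with an element of $\D^-_{\nu'}$ is again torsion. Since $\D_c=\sum\D^-_\nu\Gamma\D^+_{\nu'}$, the ideal generated by the torsion elements lies in $\ker\pi$. It is zero by Proposition \ref{prop:pbw}.
\end{proof}

\subsection{The ideal meets $\Gamma$}

Say that $G\in\Gamma[w_1,\dots,w_n]$ \emph{kills} $\e$ if $\e[Gf]\in\I$ for all $f$. In that case:
\begin{itemize}
\item $G$ kills $\e'\e$, and $\tau_{\e'}G$ kills $\e\e'$, for every word $\e'$;
\item any permutation of $\e$ is killed by $\Pi G$, where $\Pi$ is a product of nonzero linear polynomials in the differences $w_a-w_b$ of the exchanged pairs.
\end{itemize}

\noindent\textbf{Step 1:} \emph{Some word is killed by a nonzero polynomial.} The ideal $\I$ is graded, since it is stable under the $\ad p_{i,0}$. Take a nonzero weight vector $y\in\I$. Write it as a finite sum of images of tensors $y_\nu\in\D^-_\nu\otimes\D^+_{\nu'}\otimes\Gamma$, where $\nu'-\nu$ is fixed. Choose $\nu$ maximal with $y_\nu\ne0$.

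The operator $\ad p_{i,k}$ multiplies each tensor by $\sum w'^k-\sum w^k$, where $w'$ and $w$ run over the positive and negative variables of color $i$. Let $\mathcal R\in\Lambda_\nu\otimes\Lambda_{\nu'}$ be the product of all differences $w-w'$ of equal color. By Stembridge's theorem \cite{St}, every multiple $\mathcal RG$ in $\Lambda_\nu\otimes\Lambda_{\nu'}$ is a polynomial in these differences of power sums.

Evaluate this polynomial at the operators $\ad p_{i,k}$. It kills every other summand of $y$. Indeed, such a summand has fewer variables of some color, and deleting a pair of variables amounts to setting $w=w'$. Hence $\I$ contains the image of $\mathcal R\Lambda y_\nu$, where $\Lambda=\Lambda_\nu\otimes\Lambda_{\nu'}\otimes\Gamma$. By Lemma \ref{lem:tf}, some nonzero $G_0\in\Lambda$ multiplies $\D^-_\nu\otimes\D^+_{\nu'}\otimes\Gamma$ into $\Lambda y_\nu$. Then $\mathcal RG_0$ kills a word.

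\noindent\textbf{Step 2:} \emph{The word can be shortened.} Suppose that $G\ne0$ kills $e_i^\epsilon(w)\e$. Then $G$ kills $e_i^{-\epsilon}(w')e_i^\epsilon(w)\e$. Now append the new letter on the right instead, and move it through $\e$. This shows that $\Pi\,\tau_{i,w'}^{-\epsilon}G$ kills $e_i^\epsilon(w)e_i^{-\epsilon}(w')\e$, where $\Pi$ does not involve $w$.

The product of these two polynomials kills both words, and its restriction $G'$ to $w'=w$ is nonzero. By \eqref{ee}, the polynomial $\Res_w(w^kG'\,\tau_\e\psi_i(w))$ kills $\e$. It is nonzero for large $k$, because $\tau_\e^{-1}G'$ involves only finitely many generators of $\Gamma$.

By induction the empty word is killed, that is, $\mathfrak a\ne0$.

\subsection{A uniform bound on the rank}

Let $\V_{i,d}$ be the closure of the set of points of $\V$ at which $\psi_i$ has rank greater than $d$. Put $\V_i=\bigcap_d\V_{i,d}$. Since $\V$ is quasi-compact, it suffices to prove that each $\V_i$ is empty.

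Fix $\gamma^\pm\in\mathfrak a$ and $n^\pm\ge0$, and put $n=n^++n^-$. Expand $\prod_{a=1}^n[e_i^+(w_a),e_i^-(w'_a)]$ into $2^n$ words. In each word, consider the right-hand letters of the $n$ pairs. Either $n^+$ of them are positive or $n^-$ of them are negative. We can move those letters to the right end without exchanging the two letters of any pair. So the word is killed by a translate of $\gamma^+$ or $\gamma^-$, times a product of linear factors that stay nonzero when $w'_a=w_a$ for all $a$.

Multiplying these polynomials and applying \eqref{ee}, we get
\[
\Res\Big(fG\prod_a\psi_i(w_a)\Big)\in\mathfrak a\quad\text{for all }f,\qquad
G=\Pi\prod_{\pm}\ \prod_{|B|=n^\pm}\gamma^\pm\Big(\cdot\pm\sum_{a\in B}\delta_{i,w_a}\Big)^{k_B^\pm}.
\]
Here $\Pi\in\C[w_1,\dots,w_n]$ is nonzero, $B$ runs over subsets of $\{1,\dots,n\}$, and $k_B^\pm\ge0$.

Let $d$ bound the degree of $G$ in each variable, and suppose that $\psi_i$ has rank greater than $d$ at $\chi\in\V$. The functionals $g\mapsto\Res(w^kg\psi_i)$ then separate the polynomials of degree at most $d$. So $G$ vanishes identically at $\chi$. Hence one of the two polynomials $\gamma^\pm(\chi\pm\sum_{a\le n^\pm}\delta_{i,w_a})$ is zero. This condition on $\chi$ is closed, so it holds on $\V_i$ for all choices of $\gamma^\pm$ and $n^\pm$.

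It follows that for each $\chi\in\V_i$ there is a sign such that $\chi\pm\sum_{a\le n}\delta_{i,w_a}\in\V$ for all $n$ and all $w_a$. Such sums are Zariski dense in the coordinates $p_{i,k}$, $k\ge0$. Therefore $\V$ contains the point $\chi'$ obtained from $\chi$ by replacing all the $p_{i,k}$ with new independent transcendentals. If $b_{ij}\ne0$, then by \eqref{tau} the series $\psi_j$ has unbounded rank on the specializations of $\chi'$. So $\chi'\in\V_j$.

Repeat this along a walk through all the nodes. We reach a point of $\V$ whose coordinates are algebraically independent, which contradicts $\mathfrak a\ne0$. Theorem \ref{thm:bounded} is proved.

\section{The growth of quotients and the center}\label{s:growth}

For $f\in\C[u_1,v_1,\dots,u_m,v_m]=\OO^{\otimes m}$, let $\langle f\rangle$ be its image in $\Sym^m\OO$.

\begin{lemma}\label{lem:growth}
Let $\J'\subset\Sym\OO$ be an ideal stable under the Hamiltonian vector fields. Suppose that it contains a nonzero homogeneous element of $\Sym^n(s\C[s])$. Then $\Sym\OO/\J'$ has polynomial growth with respect to the number of factors plus the degree.
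\end{lemma}

\begin{proof}
Write the element as $\langle f(s_1,\dots,s_n)\rangle$, with $f$ symmetric of degree $d$. Applying $\partial_v^d$ gives $\langle f(u_1,\dots,u_n)\rangle\in\J'$. Since $f$ is divisible by every variable, $f'=\partial_1\cdots\partial_nf$ is nonzero. Call a monomial of $\OO$ \emph{short} if it is $u^a$ or $v^a$ with $a\le d$.

Given monomials $g_1,\dots,g_n$, apply in turn $n$ homogeneous Hamiltonian fields $\xi_j$ with $\xi_j(u)=g_j$. The terms in which every factor is differentiated once add up to
\[
n!\,\Big\langle f'(u_1,\dots,u_n)\prod_jg_j(u_j,v_j)\Big\rangle .
\]
Every other term has a short factor.

Now take a monomial of $\OO^{\otimes m}$ in which $n$ factors have $u$-exponent greater than $d$. It is divisible by the lexicographic leading monomial of $f'$ in those $n$ variables. So modulo $\J'$ its image is a combination of images of monomials of the same degree, each of which has either fewer non-short factors, or no more of them and a smaller lexicographic position. The same holds with $v$ in place of $u$. By induction, the quotient is spanned, compatibly with the grading, by products with fewer than $2n$ non-short factors. Their number grows polynomially.
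\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}(i)]
By Proposition \ref{prop:pbw}, $\D_c$ is a domain. It contains the polynomial ring $\Gamma$, so its Gelfand--Kirillov dimension is infinite.

Let $\I\ne0$. By Theorem \ref{thm:bounded}, the series $h_1'/h_1$ and $\sum_ia_ih_i'/h_i$ have bounded rank on $\V$. For large $n$, a power of each of the determinants
\[
\det(m_{1,a+b+3})_{1\le a,b\le n},\qquad\det(m_{a+b+3})_{1\le a,b\le n}
\]
therefore lies in $\I$. The symbols of $m_{1,k+1}$ and $m_{k+1}$ are nonzero multiples of $h_{\alpha_1}s^k$ and $\z s^{k-1}$. Hence $\J(\I)$ contains a nonzero homogeneous element of some $\Sym^{n'}(y\,s\C[s])$, both for $y=h_{\alpha_1}$ and for $y=\z$. By $\ad\g$-invariance, the same holds for all conjugates $y$ of $h_{\alpha_1}$, and these span $\g$.

By Lemma \ref{lem:ham}, $\gr(\D_c/\I)$ is a quotient of a tensor product of $\dim\g+1$ algebras as in Lemma \ref{lem:growth}. So it has polynomial growth.

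Finally, let $y\neq 0$ be central and take $\I=y\D_c$. Then $\J(\I)$ is generated by the symbol of $y$. It contains two nonzero polynomials in disjoint sets of variables, so this symbol is a constant.
\end{proof}

\section{Integrality of the central element}\label{s:int}

\begin{theorem}\label{thm:int}
If $\D_c$ has a nonzero proper ideal $\I$, then $c\in\ell\Z$.
\end{theorem}

Put $A=\D_c/\I$, and let a subscript $\F$ denote extension of scalars. Call a point $\chi:\Gamma\to\F$ \emph{realized} if it is the eigenvalue of a nonzero vector in some $A_\F$-module. Equivalently, $A\otimes_\Gamma\F\ne0$. Realized points lie in $\V$. An ultraproduct of realized points is realized, by the ultraproduct of the eigenvectors.

\begin{lemma}\label{lem:real}
Let $\F\subset\F'$, and let $\mathfrak q\subset\Gamma_\F$ be the kernel of a point with values in $\F'$ that is not realized. There are $\gamma\notin\mathfrak q$ and a finitely generated ideal $\mathfrak q_0\subset\mathfrak q$ such that $\gamma^n\in A_\F\mathfrak q_0^n$ for all $n$. Moreover, realized points exist.
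\end{lemma}

\begin{proof}
The localization of $A_\F/A_\F\mathfrak q$ at $\mathfrak q$ is zero. This gives $\gamma\in A_\F\mathfrak q_0$, and the claim for $\gamma^n$ follows by induction since $\Gamma$ is commutative. If $\mathfrak q\subset\Gamma$ is a minimal prime over $\mathfrak a$, then $\gamma'\mathfrak q_0^n\subset\mathfrak a$ for some $n$ and some $\gamma'\notin\mathfrak q$. We would get $\gamma^n\gamma'\in\mathfrak a$, which is impossible. So minimal primes are realized.
\end{proof}

At a point $\chi\in\V$, write $\psi_i=\prod_x(z-x)^{n_{i,x}}$ and form the divisor $D(\chi)=\sum n_{i,x}[i,x]$ on $I\times\F$. It determines $\chi$. By Theorem \ref{thm:bounded}, $\sum|n_{i,x}|$ is bounded independently of $\chi$. For any divisor $D$, put $m_k(D)=\sum a_in_{i,x}x^k$. The divisor $D(\chi)$ satisfies
\begin{equation}\label{moments}
\sum_xn_{i,x}=\delta_{i0},\qquad m_0=1,\qquad m_1=0,\qquad m_2=-4c.
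\end{equation}

Consider the equivalence relation on $I\times\F$ generated by $(j,w)\sim(i,w\pm b_{ij})$ for $b_{ij}\ne0$. Its \emph{classes} are translates of one another. For a class $C$, put $C_i=\{x:(i,x)\in C\}$, and let $D_C$ be the part of $D$ supported on $C$. By \eqref{tau}, adding $\delta_{j,w}$ to $\chi$ changes only the part in the class of $(j,w)$. It preserves the degree of that part at each node, and its moments $m_0,m_1,m_2$.

\begin{proposition}\label{prop:class}
Among all realized points over all fields, let $\chi$ be one whose divisor $D$ meets the largest number of classes. For every class $C$, either $m_0(D_C)>0$ or $m_0(D_C)=m_1(D_C)=0$.
\end{proposition}

\begin{proof}
Assume that $(m_0(D_C),m_1(D_C))\ne(0,0)$. Call $\chi'$ a \emph{relative} if $\chi'-\chi$ is an integer combination of points $\delta_{j,w}$ with $(j,w)\in C$. The $C$-part of a relative is nonzero, so a relative meets as many classes as $\chi$ does.

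\noindent\textbf{Step 1:} \emph{Only finitely many relatives are realized.} Translation by $t$ adds $tm_0$ to $m_1$ and $2tm_1+t^2m_0$ to $m_2$. So the $C$-parts of distinct relatives are not translates of each other. They have bounded size, and their supports lie in one coset of $\frac12\Z$. If infinitely many were realized, their diameters would tend to infinity along a sequence.

The ultraproduct of this sequence is a realized point. Its divisor has the same parts outside $C$. Its remaining part contains two points at infinite distance, and these lie in different classes. This contradicts the choice of $\chi$.

\noindent\textbf{Step 2:} \emph{Localizing the currents on $C$.} Let $M$ be an $A_\F$-module. Let $M_0\subset M$ be a finite-dimensional $\Gamma$-stable subspace with a single generalized eigenvalue $\chi'$, which is a relative. The map
\[
M_0[w]\to M,\qquad yw^r\mapsto e_i^\pm[w^r]y,
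\]
is $\Gamma$-linear when $\gamma$ acts on $M_0[w]$ as $\tau_{i,w}^{\pm1}\gamma$.

For $w$ transcendental over $\F$, the point $\chi'\pm\delta_{i,w}$ meets one more class than $\chi$, so it is not realized. A power of its kernel $\mathfrak q$ annihilates $M_0[w]$. By Lemma \ref{lem:real}, some $\gamma^n$ with $\gamma\notin\mathfrak q$ annihilates the image of the map. The determinant $G^\pm(w)$ of $\gamma^n$ on $M_0[w]$ is nonzero, and the map factors through $M_0[w]/(G^\pm)$.

Thus $e_i^\pm[f]$ on $M_0$ depends only on finite jets of $f$ at finitely many points $x$. The jet at $x$ contributes to the generalized eigenspace of $\chi'\pm\delta_{i,x}$. By \eqref{ee}, $G^+G^-\psi_i$ is a polynomial on $M_0$, so $\psi_i$ is rational there.

Let $M^C$ be the sum of all such subspaces $M_0$. For a rational function $f$ regular on $C_i$, define $\bar e_i^\pm[f]$ on $M^C$ by keeping only the jets at points of $C_i$. These operators preserve $M^C$. On any finite-dimensional subspace, $\bar e_i^\pm[f]$ equals $e_i^\pm[\tilde f]$ for a polynomial $\tilde f$ given by the Chinese remainder theorem. Hence \eqref{ee} gives
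\begin{equation}\label{local}
[\bar e_i^+[f],\bar e_j^-[g]]=\delta_{ij}\sum_{x\in C_i}\Res_{z=x}(fg\psi_i).
\end{equation}

\noindent\textbf{Step 3:} \emph{Taking a trace.} The values of $\sum_ip_{i,0}$ at the relatives differ by integers. Choose a realized relative at which this value is largest, and an eigenvector $y$ for it. All the $\bar e^+_i[f]$ kill $y$. Let $M'$ be the space generated from $y$ by the $\bar e^-_i[f]$. It is finite-dimensional by Steps 1 and 2. It is stable under $\Gamma$ and, by \eqref{local}, under the $\bar e_i^+[f]$.

The trace of \eqref{local} on $M'$ shows that $\tr\psi_i$ has no pole in $C_i$. This is the mechanism behind the regularity of $qq$-characters \cite{Ne}. All eigenvalues of $\psi_i$ on $M'$ have the same factor outside $C_i$, and that factor is regular and nonzero on $C_i$. So the sum of their $C$-parts,
\[
\Sigma_i(z)=\sum_{\chi'}\ \prod_{x\in C_i}(z-x)^{n_{i,x}(\chi')},
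\]
is a polynomial. Here $\chi'$ runs over the eigenvalues with multiplicity. The leading term of $\Sigma_i$ is $(\dim M')z^{\mu_i}$, where $\mu_i$ is the degree of $D_C$ at the node $i$. Therefore $\mu_i\ge0$ for all $i$.

If $m_0(D_C)=\sum a_i\mu_i$ were zero, every $\Sigma_i$ would be constant. The coefficient of $z^{-1}$ in $\sum a_i\Sigma_i$ is then $-(\dim M')\,m_1(D_C)$, so $m_1(D_C)=0$. This contradicts our assumption. Hence $m_0(D_C)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Take $\chi$ as in Proposition \ref{prop:class}. Since $m_0(D)=1$, exactly one class $C$ has $m_0(D_C)>0$. The other parts of $D$ have $m_0=m_1=0$, so translating them does not change their moments. Translate them into $C$. We obtain a divisor $D'$ supported on $C$ that satisfies \eqref{moments}.

Each $C_i$ is a coset of $\varpi\Z$, where $\varpi=2$ if the affine diagram is simply laced and bipartite, and $\varpi=1$ otherwise. For $x_0\in C_0$, we can write
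\[
D'=[0,x_0]+\sum\pm\big([i,y+\varpi]-[i,y]\big),\qquad y\in C_i .
\]
The equation $m_1=0$ reads $x_0+\varpi\sum\pm a_i=0$. So $C_0=\varpi\Z$, and we may take $x_0=0$. Then $\sum\pm a_i=0$, and
\[
c=-\tfrac14m_2(D')=-\tfrac\varpi2\sum\pm a_iy .
\]
Thus $c\in\frac\varpi2\mathsf P$, where $\mathsf P$ is the group generated by the sets $a_iC_i$. It remains to compute $\mathsf P$.

If $\varpi=2$, then $C_i$ consists of the even or the odd integers, according to the distance from $i$ to the node $0$. In types $E$ and $D_n$ with $n$ even, every node at odd distance has even $a_i$, so $\mathsf P=2\Z$. In types $A_n$ and $D_n$ with $n$ odd, $\mathsf P=\Z$.

In type $A_n$ with $n$ even and in type $B_n$, all $C_i$ equal $\Z$. In type $F_4$, the only exception is the short end node, which has $C_i=\frac12+\Z$ and $a_i=2$. So $\mathsf P=\Z$ in these three cases. In type $C_n$, we have $a_i=2$ and $C_i\subset\frac12\Z$ for $0<i<n$, while the last node has $a_n=1$ and carries the coset $\frac n2+\Z$. So $\mathsf P=\Z$ for $n$ even and $\mathsf P=\frac12\Z$ for $n$ odd. In every case $\frac\varpi2\mathsf P=\ell\Z$.
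\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}(ii)]
By Proposition \ref{prop:pbw}, applied to all $c$, the ordered monomials form a basis of $\D$ over $\C[Z]$. A central element of $\D$ becomes a scalar in every $\D_c$, so it lies in $\C[Z]$.

The algebra $\D$ is defined over $\mathbb Q$. An isomorphism of fields $\overline{\C(Z)}\cong\C$ therefore identifies the ring $\D\otimes_{\C[Z]}\overline{\C(Z)}$ with $\D_c$ for a transcendental $c$. This ring is simple by Theorem \ref{thm:int}. So every nonzero ideal of $\D$ meets $\C[Z]$ nontrivially.
\end{proof}

\section{Proper quotients at the singular values}\label{s:exist}

Let $\Sigma$ be the set of $c$ for which $\D_c$ is not simple. Let $\Sigma_0$ be the set of $c$ for which $Y_c$ maps to a nonzero algebra in such a way that the image of $\Gamma$ has finite Gelfand--Kirillov dimension. Such a map is not injective on $\Gamma$, so $\Sigma_0\subset\Sigma$. We must prove that $\ell\Z\subset\Sigma$.

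\subsection{Adding values of the central element}

\begin{lemma}\label{lem:add}
\textup{(i)} The set $\Sigma_0$ is closed under addition.

\textup{(ii)} Let $H'$ be a nonzero $Y_{(b)}$-module on which $m_1,m_2$ act by scalars and $\phi_b(Z)$ acts by $c$. If the image of $Y^0$ in $\End H'$ has finite Gelfand--Kirillov dimension, then $c+\Sigma_0\subset\Sigma$.
\end{lemma}

\begin{proof}
We use the deformed Drinfeld coproduct $\Delta_\zeta:Y\to(Y\otimes Y)((\zeta^{-1}))$ of \cite[\S3]{GTW}. It has the form
\begin{gather*}
\Delta_\zeta h_i(z)=h_i(z-\zeta)\otimes h_i(z),\\
\Delta_\zeta x_i^+[f]=x^+_i[f(w+\zeta)]\otimes1+\cdots,\qquad\Delta_\zeta x_i^-[f]=1\otimes x_i^-[f]+\cdots .
\end{gather*}
The omitted terms involve only the node $i$. Their coefficients lie in $Y^0\otimes x_i^+[\C[w]]$ and $x_i^-[\C[w]]\otimes Y^0$, respectively. In \cite{GTW}, $\Delta_\zeta$ is shown to be a homomorphism for semisimple Lie algebras. This implies the same for $Y$, because each relation involves at most two nodes and these form a diagram of finite type.

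We have $\Delta_\zeta(Y^0)\subset(Y^0\otimes Y^0)[\zeta]$ and $\Delta_\zeta(Y_{(b)})\subset(Y\otimes Y_{(b)})((\zeta^{-1}))$. If $m_1=0$ in the first factor, then both $m_1$ and $m_2$ are additive. The two claims follow.
\end{proof}

\begin{lemma}\label{lem:inst}
We have $\kappa/4\in\Sigma_0$.
\end{lemma}

\begin{proof}
We use the difference operators of \cite[Theorem 3.1]{GKLO} for the one-instanton dimension vector. Put $d_i=b_{ii}/2$ and $W_i(z)=\prod_{t=1}^{a_id_i}(z-y_{i,t})$. Let $\beta_{i,t}$ satisfy $y_{i,t}\beta_{i,t}=\beta_{i,t}(y_{i,t}+2d_i)$ and commute with the other variables. Put
\[
N_i^\pm(z)=\prod_{\pm(j-i)>0}\ \prod_{k=1}^{-b_{ij}/d_j}W_j\big(z+b_{ij}+(2k-1)d_j\big).
\]
With $\rho_i^+=1$ and $\rho_i^-=-1/(4d_i)$, the representation is
\[
h_i(z)\mapsto\frac{N_i^+(z)N_i^-(z)}{W_i(z-d_i)W_i(z+d_i)},\qquad
x_i^\pm[f]\mapsto\rho_i^\pm\sum_t\beta_{i,t}^{\pm1}\,\frac{(fN_i^\pm)(y_{i,t}\pm d_i)}{W_i'(y_{i,t})}.
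\]
The theorem of \cite{GKLO} concerns finite type. It allows an extra polynomial factor in each $h_i(z)$, of the degree that makes $h_i(\infty)=1$. For a given pair of nodes, the variables of the other nodes supply these factors. How the factors are distributed between $x_i^+$ and $x_i^-$ can be changed by multiplying the $\beta_{i,t}$ by rational functions. So all the relations of $Y$ hold.

The image of $Y^0$ lies in $\C[y_{i,t}]$. The variable $y_{j,t}$ contributes to the divisor of $h_i$ a string centered at $y_{j,t}$. This string has total multiplicity $-b_{ij}/d_j$ and second moment $-(b_{ij}^3/d_j-b_{ij}d_j)/3$ about its center. Since $\sum_ia_ib_{ij}=0$, we get $m_1=0$ and $m_2=-\frac13\sum a_ia_jb_{ij}^3=-\kappa$.
\end{proof}

\subsection{Negative values}

The next lemma is proved in the appendix.

\begin{lemma}\label{lem:small}
The set $\Sigma_0$ contains $-1$ for $\mathfrak{sl}_n$, both $-2$ and $-(n-4)/2$ for $\mathfrak{so}_n$, the number $-1/2$ for $\mathfrak{sp}_{2n}$, and both $-3$ and $-5$ for $F_4$.
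\end{lemma}

In type $E$, let $\mathsf G\subset SL_2(\C)$ be the finite group attached to $\g$ by the McKay correspondence. Its irreducible representations $V_i$, $i\in I$, have dimensions $a_i$.

\begin{lemma}\label{lem:E}
If $f\in\C[\xi_1,\xi_2]$ is a nonzero homogeneous semi-invariant of $\mathsf G$ of degree $d$, then $-d+\Sigma_0\subset\Sigma$.
\end{lemma}

\begin{proof}
Let $\mathfrak M$ be the variety of $\mathsf G$-stable ideals $\mathfrak j\subset\C[\xi_1,\xi_2]$ of finite colength, with $\C^\times$ acting by dilation. It is the union of the quiver varieties with a one-dimensional framing at the node $0$ \cite{Na}. Let $H$ be the direct sum of the equivariant cohomologies of its components. We specialize the equivariant parameter so that a line of degree $k$ polynomials has first Chern class $k$.

By \cite[\S4, Theorem and Remark]{Va}, $Y$ acts on $H$ as follows. Up to sign, $x^\pm_j[g]$ is convolution with $g(c_1(\mathfrak j/\mathfrak j'))$ on the Hecke correspondence $\{\mathfrak j'\subset\mathfrak j:\mathfrak j/\mathfrak j'\cong V_j\}$, and $x_j^-$ increases the colength. The algebra $Y^0$ acts by characteristic classes. On the component of the unit ideal, $h_j(z)=(1+2/z)^{\delta_{j0}}$. In particular $m_1=-2$ and $m_2=4$.

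Let $V_i$ be the character of $f$. Then $f$ defines an equivariant section of the tautological bundle $\mathrm{Hom}_{\mathsf G}(V_i,\C[\xi_1,\xi_2]/\mathfrak j)$, twisted by the weight $-d$. This section vanishes exactly where $f\in\mathfrak j$. Let $\mathsf e$ be the Euler class of the twisted bundle. On the Hecke correspondence we have $\mathsf e(\mathfrak j')=\mathsf e(\mathfrak j)\,(c_1(\mathfrak j/\mathfrak j')-d)^{\delta_{ij}}$. The projection formula gives
\[
x_j^-[(w-d)^{\delta_{ij}}g]\,\mathsf e=\mathsf e\,x_j^-[g],\qquad x_j^+[g]\,\mathsf e=\mathsf e\,x_j^+[(w-d)^{\delta_{ij}}g].
\]
Since $a_i=1$, an automorphism of the affine diagram takes $i$ to $0$, and it fixes $m_1$ and $m_2$. After twisting by it, $H'=\mathsf eH$ is a $Y_{(d)}$-module. It is nonzero because $\mathsf e=1$ at the unit ideal. The element $\phi_d(Z)$ acts by $-1+1-d=-d$.

The class $\mathsf e$ vanishes on every component in which no ideal contains $f$. On the component of $\mathfrak j$, the element $h_{j,0}$ acts by the multiplicity of $V_j$ in $\mathrm{Tor}_0(\mathfrak j,\C)-\mathrm{Tor}_1(\mathfrak j,\C)$, by the Koszul complex at the origin. If $f\in\mathfrak j$, then the Hilbert--Burch theorem shows that $\mathfrak j$ needs at most $d+1$ generators at the origin. So $H'$ has finitely many weights, and $\D_{-d}$ does not act faithfully on it.

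By Theorem \ref{thm:growth}(i), the image of $\D_{-d}$ has finite Gelfand--Kirillov dimension. It contains the image of $Y^0$, by Proposition \ref{prop:phi}. Now Lemma \ref{lem:add}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:int} gives $\Sigma\subset\ell\Z$. For the converse, note that a semigroup of rational numbers containing both positive and negative elements is a group.

Outside type $E$, Lemmas \ref{lem:add}, \ref{lem:inst} and \ref{lem:small} show that $\Sigma_0$ contains the group generated by
\[
\tfrac n2,\,1\ \ (\mathfrak{sl}_n),\qquad 2,\,\tfrac{n-4}2\ \ (\mathfrak{so}_n),\qquad\tfrac{n+2}4,\,\tfrac12\ \ (\mathfrak{sp}_{2n}),\qquad\tfrac{15}2,\,3,\,5\ \ (F_4).
\]
In each case this group is $\ell\Z$.

In type $E$, Klein's forms are semi-invariants of degrees $4,6$ for $E_6$, of degrees $6,8$ for $E_7$, and of degrees $12,20,30$ for $E_8$. Their products are again semi-invariants. By Lemmas \ref{lem:inst} and \ref{lem:E}, $\Sigma$ contains the group generated by these degrees and $\kappa/4$. This group is $2\Z$.
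\end{proof}

\appendix
\section{}

\subsection{Extending a representation to the affine Yangian}

\begin{lemma}\label{lem:ext}
Let $\D_c\to R$ be a homomorphism whose restriction to $\g[u]$ extends to $\g[u^{\pm1}]$. Suppose that $R$ has a derivation $\partial'$ which kills $\g[u^{\pm1}]$ and satisfies $\partial'Q(x)=xu^{-1}$. Suppose also that, whenever $(x,y)=0$,
\begin{equation}\label{ext}
[P(x),yu^{-1}]=Q([x,y])+\tfrac12\sum_aS([x,X_a],[X^a,y]u^{-1}).
\end{equation}
Then the homomorphism extends to $Y_c$, with $x^-_{0,0}\mapsto x^+_\theta u^{-1}$.
\end{lemma}

\begin{proof}
We need only check the minimal relations that involve both $x^-_{0,0}$ and a generator with $r=1$. Equation \eqref{ext} with $x\in\h$ and $y=x_\theta^+$ gives $[\tilde h_i,x^-_{0,0}]=-b_{i0}x^-_{0,1}$. Applying $\ad\tilde h_i$ to $[x^+_{i,0},x^-_{0,0}]=\delta_{i0}h_{0,0}$ then gives $[x^+_{i,1},x^-_{0,0}]=\delta_{i0}h_{0,1}$.

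By \eqref{R}, $\partial'P(x)=x$. Hence $\partial'\tilde h_i=h_{i,0}$, and by induction $\partial'x^-_{i,r}=rx^-_{i,r-1}$. So $\partial'$ acts on the polynomial $f$ in \eqref{Y2} as $\partial_w+\partial_{w'}$. For $j=0$, relation \eqref{Y2} holds in $\D_c$ with $f=w'$ if $i\ne0$, and with $f=ww'$ if $i=0$. Applying $\partial'$ once or twice gives the case $f=1$.
\end{proof}

\subsection{Computations for Lemma \ref{lem:small}}

Let $E$ be a finite-dimensional $\g$-module and let $\eta\in\C$. Put
\[
R=\End E\otimes\C\langle U^{\pm1},V\rangle/([U,V]-\eta).
\]
This algebra has finite Gelfand--Kirillov dimension. We consider two situations.

(a) $E$ is irreducible, and $k_x=q_x=\varepsilon=0$.

(b) $\g=F_4$ and $E=\g\oplus\C\xi_1\oplus\C\xi_2$, with $\g$ acting trivially on $\xi_1,\xi_2$. The operators $k_x,q_x,\varepsilon$ are zero except for
\[
k_x(y)=(x,y)\xi_1,\quad k_x(\xi_2)=5x,\quad q_x(y)=(x,y)\xi_2,\quad q_x(\xi_1)=-5x,\quad\varepsilon(\xi_2)=\xi_1 .
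\]
This is a variant of Drinfeld's Yangian module $\g\oplus\C$.

In both situations, set
\begin{gather*}
xf(u)\mapsto f(U)x+f'(U)k_x,\qquad xf(v)\mapsto f(V)x+f'(V)q_x,\\
P(x)\mapsto\tfrac12S(U,V)x+Uq_x+Vk_x.
\end{gather*}
The first two maps are Lie algebra homomorphisms, because $[k_x,k_y]=[q_x,q_y]=0$.

Define $T(x\otimes y)=\sum_a[x,X_a]\otimes[X^a,y]$. On a component of $\g\otimes\g$ with Casimir eigenvalue $C$, it acts by $2h^\vee-C/2$. Let $\mu:\g\otimes\g\to\End E$ be the product map, and put $\sigma=\frac12(x\otimes y+y\otimes x)$. Relation \eqref{R} with $Z=c$ becomes
\begin{equation}\label{check}
\mu((T-\eta)\sigma)+c\,(x,y)=[k_x,q_y].
\end{equation}

In situation (a), suppose that all nontrivial components of $\mu(\Sym^2\g)$ have the same Casimir eigenvalue $C'$. Let $C_E$ be the Casimir eigenvalue of $E$. Then \eqref{check} holds with $\eta=2h^\vee-C'/2$ and $c=-C'C_E/(2\dim\g)$. This applies in the following cases:
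\[
\begin{array}{c|c|c|c|c|c}
\g&E&\text{nontrivial part of }\mu(\Sym^2\g)&C'&C_E&c\\\hline
\mathfrak{sl}_n&\C^n&\g&2n&(n^2-1)/n&-1\\
\mathfrak{so}_n&\C^n&\Sym^2_0\C^n&2n&n-1&-2\\
\mathfrak{so}_n&\text{(half-)spin}&\text{inside }\Lambda^4\C^n&4(n-4)&n(n-1)/8&-(n-4)/2\\
\mathfrak{sp}_{2n}&\C^{2n}&\Lambda^2_0\C^{2n}&2n&n+\frac12&-1/2\\
F_4&\mathbf{26}&\mathbf{324}&26&12&-3
\end{array}
\]

In situation (b), take $\eta=3$ and $c=-5$. On $\xi_1$ and $\xi_2$, both sides of \eqref{check} act by $-5(x,y)$. On $\g$, identify $\g\otimes\g$ with $\End\g$. Then $\mu=T$ and $[k_x,q_y]=10\sigma$, so \eqref{check} reads
\[
(T+2)(T-5)\sigma=5\tr(\sigma)\,\mathrm{Id}.
\]
This holds because $T$ has the eigenvalues $18,5,-2$ on $\Sym^2\g=\mathbf1\oplus\mathbf{324}\oplus\mathbf{1053}$, and $20\cdot13=5\cdot52$.

It remains to check the hypotheses of Lemma \ref{lem:ext}. Let $\partial_0$ be the derivation of $R$ that kills $\End E$ and $U$ and sends $V$ to $U^{-1}$. Put $\partial'=\partial_0-\ad(U^{-2}\varepsilon)$. We have $[\varepsilon,q_x]=k_x$, and the products of $\varepsilon$ with $x$ and with $k_x$ vanish in either order. So $\partial'$ has the required properties.

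If $(x,y)=0$, then $k_xk_y=0$, and a direct expansion gives
\[
[P(x),yu^{-1}]=Q([x,y])+U^{-1}\big(\tfrac\eta2S(x,y)+[k_x,q_y]\big)-U^{-2}\big(\eta S(x,k_y)-\tfrac\eta2S(y,k_x)\big).
\]
The coefficient of $U^{-1}$ agrees with \eqref{ext}, by \eqref{check}. The coefficient of $U^{-2}$ vanishes on both sides in situation (a). In situation (b), $S(x,k_y)$ depends only on $[x,y]$, and $T$ acts by $h^\vee$ on the adjoint component. So the coefficients of $U^{-2}$ agree exactly when $3\eta=h^\vee$. This holds, since $h^\vee=9$ for $F_4$. Lemma \ref{lem:small} follows.

\end{document}
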